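\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}{Problem}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{A short inductive proof of the Dong--Zhang lower bound
on $P(G,L)-P(G,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a simple graph of order $n$ and size $m$, and let $L$
give each vertex a list of $k$ colors. Dong and Zhang proved that for
$k\ge m-1\ge 3$, the number $P(G,L)$ of $L$-colorings exceeds the
chromatic polynomial $P(G,k)$ by at least
$\big((k-m+1)k^{n-3}+\frac{(k-m+3)c}{3}k^{n-5}\big)
\sum_{uv\in E}|L(u)\setminus L(v)|$,
where $c=\frac{(m-1)(m-3)}{8}$ in general and
$c=\binom{m-2}{2}+2\sqrt m-3$ for $K_3$-free graphs.
We give a short proof by deletion and contraction. It uses no broken
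cycles, treats all graphs alike, and yields the larger value
$c=\binom{m-1}{2}$ for every graph.
\end{abstract}

\section{Introduction}\label{sec1}

All graphs in this article are finite and simple. For a positive integer
$k$, a \emph{$k$-assignment} $L$ of a graph $G$ gives each vertex $v$ a
set $L(v)\subseteq\N$ of $k$ colors. An \emph{$L$-coloring} picks a color
from $L(v)$ for each $v$ so that adjacent vertices get different colors.
Such colorings were first studied by Vizing~\cite{viz} and by Erd\H{o}s,
Rubin and Taylor~\cite{erdos}. We write $P(G,L)$ for their number. When
every list is $[k]:=\{1,\dots,k\}$, this number is Birkhoff's
\emph{chromatic polynomial} $P(G,k)$~\cite{birk}. The smallest value of
$P(G,L)$ over all $k$-assignments is the \emph{list-color function}
$P_l(G,k)$, so that $P_l(G,k)\le P(G,k)$.

Kostochka and Sidorenko~\cite{kos} asked when these two functions agree.
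For a graph with $n$ vertices and $m$ edges, equality was established by
Donner~\cite{Donner} for all large $k$, by Thomassen~\cite{Thom} for
$k>n^{10}$, and by Wang, Qian and Yan~\cite{wang} for
$k>(m-1)/\ln(1+\sqrt2)$. Dong and Zhang reached $k\ge m-1$ through the
following quantitative result.

\begin{theo}[\cite{DZ}]\label{thDZ}
If $G=(V,E)$ has $n$ vertices and $m\ge4$ edges, and $L$ is a
$k$-assignment of $G$ with $k\ge m-1$, then
\begin{equation}\label{main}
P(G,L)-P(G,k)\ge
\left((k-m+1)k^{n-3}+\frac{(k-m+3)c}{3}k^{n-5}\right)
\sum_{uv\in E}|L(u)\setminus L(v)|
\end{equation}
with $c=\frac{(m-1)(m-3)}{8}$. If $G$ is $K_3$-free, one may take
$c=\binom{m-2}{2}+2\sqrt m-3$.
\end{theo}

The proof in~\cite{DZ} refines that of~\cite{wang}. It expands both
counts over forests without broken cycles, as in Whitney's
theorem~\cite{Whi}, estimates the contribution of each forest, and
compares the numbers of such forests of consecutive sizes. The two values
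of $c$ then come from two extremal arguments, one based on Fisher's bound
for triangles~\cite{Fish} and one on counting $4$-cycles.

Two recent papers obtain equality for smaller $k$ in large graphs. Zhang
and Dong~\cite{ZD} use a polymer expansion to prove it for
$k\ge23.41\Delta$, where $\Delta\ge3$ is the maximum degree. Zhao, Yan
and Lu~\cite{ZYL} use broken cycles and a vertex ordering to prove it for
$k\ge8m/\ln(m+1)$. Both give lower bounds on $P(G,L)-P(G,k)$ of other
forms, but neither condition covers the whole range $k\ge m-1$.

In this article, we prove Theorem~\ref{thDZ} by a direct induction on $m$,
in the following stronger form.

\begin{theo}\label{thmain}
If $G=(V,E)$ has $n$ vertices and $m\ge1$ edges, and $L$ is a
$k$-assignment of $G$ with $k\ge\max\{2,m-1\}$, then \eqref{main} holds
with $c=\binom{m-1}{2}$.
\end{theo}

This contains both parts of Theorem~\ref{thDZ}, because for $m\ge4$,
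\[
\binom{m-1}{2}>\frac{(m-1)(m-3)}{8}
\quad\text{and}\quad
\binom{m-1}{2}=\binom{m-2}{2}+2\sqrt m-3+(\sqrt m-1)^2 .
\]
As the cases $k=1$ and $m=0$ are trivial, we also recover the
consequence drawn in~\cite{DZ}.

\begin{cor}[\cite{DZ}]\label{cor}
Every graph $G$ with $m$ edges satisfies $P_l(G,k)=P(G,k)$ for all
positive integers $k\ge m-1$.
\end{cor}

From now on, $k\ge2$ is fixed. For a $k$-assignment $L$ of an $n$-vertex
graph $G$, the \emph{weight} of an edge $uv$ is
$\alpha_L(uv):=|L(u)\setminus L(v)|=k-|L(u)\cap L(v)|$. Put
\[
A(G,L):=\sum_{e\in E(G)}\alpha_L(e),
\qquad
D(G,L):=\frac{P(G,L)-P(G,k)}{k^{n-2}} .
\]
Both vanish when $G$ has no edges. The restriction of $L$ to a subgraph
is again written $L$, and the graph with no vertices has one coloring.

The proof rests on two ideas. First, when an edge is contracted, we fill
up the list of the merged vertex with new colors, so that all lists keep
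size $k$. Second, we prove a lower and an upper bound for $D(G,L)$
together, since each supplies what the induction step for the other
needs.

Some ingredients are known. Comparing $P(G,L)-P(G,k)$ with the sum of the
edge weights is an idea from~\cite{wang}, and the form of the lower bound
is taken from~\cite{DZ}. Contraction with intersected lists is a standard
device which, as far as we know, goes back to~\cite{Donner}. Our
recurrence is a list analogue of the deletion--contraction--extraction
recurrence found by Averbouch, Godlin and Makowsky~\cite{AGM} for the
bivariate chromatic polynomial of Dohmen, P\"onitz and
Tittmann~\cite{DPT}. The only result we use without proof is a Bonferroni
inequality.

Section~\ref{sec2} derives the recurrence, and Section~\ref{sec3} gives
two estimates for its terms. The induction is carried out in
Section~\ref{sec4}, and Section~\ref{sec5} contains some remarks.

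\section{A recurrence for $D(G,L)$}\label{sec2}

Let $L$ be a $k$-assignment of an $n$-vertex graph $G$, and let $e=uv$ be
an edge. The simple graph $G/e$ arises from $G-e$ by merging $u$ and $v$
into a vertex $w$ and identifying parallel edges. Thus every edge $f$ of
$G-e$ has an \emph{image} $f'$ in $G/e$, and two edges have the same
image exactly when they form a triangle with $e$.

Take a set $C$ of $\alpha_L(e)$ colors that occur in no list of $L$.
Define a $k$-assignment $L_e$ of $G/e$ by
\[
L_e(w):=(L(u)\cap L(v))\cup C,
\qquad L_e(x):=L(x)\quad\text{for }x\ne w .
\]

\begin{lem}\label{lerec}
With this notation,
\begin{equation}\label{rec}
D(G,L)=D(G-e,L)-\frac1k\,D(G/e,L_e)
+\alpha_L(e)\,\frac{P(G-u-v,L)}{k^{n-2}} .
\end{equation}
Moreover, an edge $f$ of $G-e$ satisfies $\alpha_{L_e}(f')=\alpha_L(f)$
if it is disjoint from $e$, and otherwise
\begin{equation}\label{wt}
\alpha_L(f)\le\alpha_{L_e}(f')\le\alpha_L(f)+\alpha_L(e).
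\end{equation}
\end{lem}

\begin{proof}
The $L_e$-colorings of $G/e$ that give $w$ a color outside $C$ correspond
to the $L$-colorings of $G-e$ in which $u$ and $v$ agree. A color of $C$
at $w$ puts no restriction on the other vertices. Hence
\[
P(G/e,L_e)=P(G-e,L)-P(G,L)+\alpha_L(e)P(G-u-v,L).
\]
For constant lists this reads $P(G/e,k)=P(G-e,k)-P(G,k)$. Subtracting and
dividing by $k^{n-2}$ gives \eqref{rec}, as $G/e$ has $n-1$ vertices.

An edge disjoint from $e$ keeps both of its lists. If instead $f=vx$, say,
then
\[
\alpha_{L_e}(f')=k-|L(u)\cap L(v)\cap L(x)|
=\big|(L(v)\setminus L(x))\cup(L(v)\setminus L(u))\big|,
\]
which gives \eqref{wt}.
\end{proof}

\section{Lower bounds on $A(G/e,L_e)$ and $P(H,k)$}\label{sec3}

Both estimates of this section use the fact that two edges lie in at most
one common triangle. The first concerns the weight that survives
contraction. Given an ordering $e_1,\dots,e_m$ of the edges of $G$, let
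$G_i$ be the spanning subgraph with edges $e_1,\dots,e_i$.

\begin{lem}\label{leorder}
For every $k$-assignment $L$ of $G$, some ordering of the edges satisfies
\[
\sum_{i=1}^m A(G_i/e_i,L_{e_i})\ge\frac{m-1}{3}\,A(G,L).
\]
\end{lem}

\begin{proof}
Order the edges uniformly at random. For distinct edges $e$ and $f$, call
$f$ \emph{good for} $e$ if $f$ precedes $e$ and, in case they lie in a
triangle of $G$, also precedes its third edge. This has probability at
least $1/3$. The edges that are good for $e_i$ have distinct images in
$G_i/e_i$, so by Lemma~\ref{lerec} their total weight is at most
$A(G_i/e_i,L_{e_i})$. In expectation, each edge is good for at least
$(m-1)/3$ others. Thus the required inequality holds on average.
\end{proof}

The second estimate will handle the last term of \eqref{rec}. Let
\[
z_j:=\frac{k-j+2}{3k^3},
\]
and note that $z_j$ decreases with $j$ and is positive for $j\le k+1$.

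\begin{lem}\label{lebon}
If $H$ has $p$ vertices and $r$ edges, then
$P(H,k)/k^p\ge 1-\frac rk+\binom r2z_r$.
\end{lem}

\begin{proof}
Color the vertices independently and uniformly from $[k]$. Let $\sigma_j$
be the sum, over all sets of $j$ edges, of the probability that each edge
in the set is monochromatic. The Bonferroni inequality states that
$P(H,k)/k^p\ge1-\sigma_1+\sigma_2-\sigma_3$. For $j\le3$, each such
probability is $k^{-j}$, except that it is $k^{-2}$ for a triangle. There
are at most $\frac13\binom r2$ triangles, so
\[
\frac{P(H,k)}{k^p}\ge1-\frac rk+\frac23\binom r2\frac1{k^2}
-\binom r3\frac1{k^3}
=1-\frac rk+\binom r2\frac{2k-r+2}{3k^3}.\qedhere
\]
\end{proof}

\section{Proving Theorem~\ref{thmain}}\label{sec4}

Multiplied by $k^{n-2}$, inequality \eqref{low} below is exactly
\eqref{main} with $c=\binom{m-1}{2}$. Hence Theorem~\ref{thmain} is part
of the next result.

\begin{theo}\label{thtwo}
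If $G$ has $m$ edges, where $1\le m\le k+1$, then every $k$-assignment
$L$ of $G$ satisfies
\begin{align}
D(G,L)&\ge\left(1-\frac{m-1}{k}+\binom{m-1}{2}z_{m-1}\right)A(G,L),
\label{low}\\
D(G,L)&\le\big(1-(m-1)kz_m\big)A(G,L).\label{up}
\end{align}
\end{theo}

\begin{proof}
We prove both bounds by induction on $m$. For $m=1$, \eqref{rec} gives
$D(G,L)=A(G,L)$, as required. Let $m\ge2$. By \eqref{low}, every graph
$H$ with fewer than $m$ edges and every $k$-assignment $L'$ of $H$
satisfy
\begin{equation}\label{weak}
D(H,L')\ge\frac{k-m+2}{k}\,A(H,L')=3k^2z_m\,A(H,L')\ge0 .
\end{equation}

\medskip\noindent\emph{The upper bound.}
Order the edges as in Lemma~\ref{leorder}, and apply \eqref{rec} to $G_i$
and $e_i$. The last term is at most $\alpha_L(e_i)$, so \eqref{weak}
gives
\[
D(G_i,L)-D(G_{i-1},L)\le\alpha_L(e_i)-3kz_m\,A(G_i/e_i,L_{e_i}).
\]
Summing over $i$ and using Lemma~\ref{leorder}, we obtain \eqref{up}.

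\medskip\noindent\emph{The lower bound.}
Put $z:=z_{m-1}$, so that $0<z\le\frac{k+1}{3k^3}\le\frac1{2k^2}$, and let
\[
\varphi(j):=1-\frac jk+\binom j2z,
\qquad
\delta_j:=\varphi(j-1)-\varphi(j)=\frac1k-(j-1)z .
\]
As $m-1\le k$, we have $\delta_1\ge\dots\ge\delta_{m-1}\ge\frac1{2k}$.
Our goal is $D(G,L)\ge\varphi(m-1)A(G,L)$.

Let $e=uv$ be an edge of largest weight $a$, and put
$S:=A(G-e,L)$. Then $A(G,L)=S+a$ and $S\le(m-1)a\le ka$. Suppose that
$G/e$ has $s$ edges at $w$ and $r$ other edges, the latter being the
edges of $G-u-v$. Write $h:=r+s\ge1$ and $t:=m-1-h\ge0$. Since $z_j\ge z$
for all $j\le m-1$, the three terms of \eqref{rec} can be estimated as
follows:
\begin{align*}
D(G-e,L)&\ge\varphi(m-2)S
&&\text{by \eqref{low},}\\
\tfrac1k D(G/e,L_e)&\le\delta_hA(G/e,L_e)\le\delta_h(S+sa)
&&\text{by \eqref{up} and Lemma~\ref{lerec},}\\
P(G-u-v,L)&\ge P(G-u-v,k)\ge\varphi(r)k^{n-2}
&&\text{by \eqref{weak} and Lemma~\ref{lebon}.}
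\end{align*}
Therefore
\[
D(G,L)\ge\big(\varphi(m-2)-\delta_h\big)S+\big(\varphi(r)-s\delta_h\big)a .
\]
The two coefficients satisfy
\begin{align*}
\varphi(m-2)-\delta_h&=\varphi(m-1)+\delta_{m-1}-\delta_h
=\varphi(m-1)-tz,\\
\varphi(r)-s\delta_h&=\varphi(m-1)+\sum_{j=r+1}^{h}(\delta_j-\delta_h)
+\sum_{j=h+1}^{m-1}\delta_j\ge\varphi(m-1)+\frac t{2k}.
\end{align*}
Hence $D(G,L)\ge\varphi(m-1)A(G,L)+t\left(\frac a{2k}-zS\right)$. Since
$zS\le\frac1{2k^2}\cdot ka=\frac a{2k}$, this proves \eqref{low}.
\end{proof}

\section{Concluding remarks}\label{sec5}

Section~\ref{sec3} and the choice of a heaviest edge are needed only for
the term containing $c$. For Corollary~\ref{cor} alone, it is enough to
prove by induction that
\[
\Big(1-\frac{m-1}{k}\Big)A(G,L)\le D(G,L)\le A(G,L)
\qquad\text{for } m\le k+1 .
\]
Take any edge $e=uv$, and define $a,S,r,s$ as above. The union bound gives
$P(G-u-v,L)\ge(1-\frac rk)k^{n-2}$. So Lemma~\ref{lerec} and the induction
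hypothesis yield $D(G,L)\le S+a$ and
\[
D(G,L)\ge\Big(1-\frac{m-2}{k}\Big)S-\frac{S+sa}{k}+\Big(1-\frac rk\Big)a
\ge\Big(1-\frac{m-1}{k}\Big)(S+a).
\]

The value of $c$ in Theorem~\ref{thmain} is within a factor $3$ of the
best possible. Indeed, if $G$ is a matching with $m$ edges and exactly one
of them has positive weight, then $D(G,L)=(1-1/k)^{m-1}A(G,L)$. Letting
$k\to\infty$ shows that no $c>3\binom{m-1}{2}$ is valid in \eqref{main}
for all $k\ge m-1$.

Our argument does not extend the range $k\ge m-1$, whereas the results
of~\cite{ZD,ZYL} go far below it for large graphs. This suggests a
question.

\begin{prob}
Can the recurrence \eqref{rec} be used to give a short proof that
$P_l(G,k)=P(G,k)$ whenever $k$ exceeds a constant multiple of the maximum
degree of $G$?
\end{prob}

\end{document}
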